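\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\dist}{dist}

\title[Stability and non-uniqueness for impedance polygons]
{Stability and non-uniqueness for an impedance polygon with a single
far-field measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diao, Liu and Tao stated a double-logarithmic stability estimate for
recovering a convex polygon with unknown surface impedance from one
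far-field pattern. For general complex-valued variable impedances the
statement is false: we exhibit different rhombi with smooth impedances and
the same far-field pattern. We give a short proof of the estimate for all
constant impedances. The same proof covers bounded variable impedances whose
values on each edge lie on a straight line in $\CC$, such as real or purely
imaginary ones, if the angles of the polygons stay away from $\pi$. It
continues one real-valued function analytically along the prolongation of
one edge.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The direct and inverse problems}

Fix a wavenumber $k>0$, a direction $p\in\mathbb S^1$ and the incident wave
$u^i(x)=e^{\ii kp\cdot x}$. Let $K\subset\RR^2$ be an open convex polygon
with exterior unit normal $\nu$ and surface impedance
$\eta\in L^\infty(\partial K)$. The total field $u=u^i+u^s$ is the weak
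solution of
\begin{equation}\label{eq:direct}
\begin{cases}
\Delta u+k^2u=0&\text{in }\RR^2\setminus\overline K,\\
\partial_\nu u+\eta u=0&\text{on }\partial K,\\
r^{1/2}(\partial_ru^s-\ii ku^s)\to0&\text{as }r=|x|\to\infty .
\end{cases}
\end{equation}
This problem is uniquely solvable when $\Im\eta\ge0$. A solution of the
Helmholtz equation that satisfies the last condition is called
\emph{radiating}. The far-field pattern $u^\infty$ is defined by
\[
u^s(x)=r^{-1/2}e^{\ii kr}\big(u^\infty(x/r)+O(1/r)\big).
\]
The inverse problem is to find $K$ from this one pattern, without knowing
$\eta$.

\subsection{Statement of the main results}

We write $B_r(x)$ for the open disk with centre $x$ and radius $r$, and
$B_r=B_r(0)$. Given two pairs $(K,\eta)$ and $(K',\eta')$, let $u,u'$ be
their total fields and $\hh$ the Hausdorff distance between $K$ and $K'$.
The main theorem of Diao, Liu and Tao \cite[Theorem~1.1]{DLT} asserts that
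\begin{equation}\label{eq:error}
\|u^\infty-u'^{\,\infty}\|_{L^\infty(\mathbb S^1)}\le\varepsilon<\varepsilon_0
\end{equation}
implies
\begin{equation}\label{eq:loglog}
\hh\le C\big(\ln\ln(1/\varepsilon)\big)^{-\kappa},
\end{equation}
for convex polygons and complex-valued $C^1$ impedances subject to a-priori
bounds.

\emph{In this generality the assertion is false}, as
Theorem~\ref{thm:counter} shows. We therefore prove a corrected version,
with one structural condition on the impedance.

\begin{defn}\label{def:B}
Let $R\ge1$, $\underline\ell>0$ and
$0<\underline\theta<\overline\theta\le\pi$. The class $\mathcal B$ consists
of the open convex polygons $K\subset B_R$ with edge lengths at least
$\underline\ell$ and interior angles in
$[\underline\theta,\overline\theta]$. A \emph{corner} is a vertex with angle
less than $\pi$.
\end{defn}

Every admissible class of polygons in \cite{DLT} is contained in such a
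class.

\begin{defn}\label{def:adm}
Let $M>0$. A pair $(K,\eta)$ is \emph{admissible} if $K\in\mathcal B$,
$|\eta|\le M$, $\Im\eta\ge0$, and for each edge $\Gamma$ there are
$\zeta\in\CC$ and $\lambda\in\RR$ with
\begin{equation}\label{eq:line}
|\zeta|=1,\qquad \Im(\zeta\eta)=\lambda\quad\text{a.e. on }\Gamma .
\end{equation}
\end{defn}

Condition \eqref{eq:line} says that the values of $\eta$ on $\Gamma$ lie on
a straight line, which need not be known. It holds for constant, for
real-valued and for purely imaginary impedances. No continuity is required.
The a-priori parameters are
$k,p,R,\underline\ell,\underline\theta,\overline\theta,M$. The positive
constants $c,C$ depend only on them and may change from line to line.

\begin{thm}\label{thm:main}
There are $\varepsilon_0,C,\kappa>0$, depending only on the a-priori
parameters, such that the following holds for all admissible pairs
$(K,\eta)$, $(K',\eta')$ satisfying \eqref{eq:error}.
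\begin{enumerate}
\item[(i)] If $\overline\theta<\pi$, or if $\eta$ and $\eta'$ are constants,
then \eqref{eq:loglog} holds.
\item[(ii)] In all cases, $\hh\le C/\ln\ln\ln(1/\varepsilon)$.
\end{enumerate}
\end{thm}

The sign condition printed in \cite{DLT} is $\Re\eta\ge0$. We use
$\Im\eta\ge0$, as does the sequel \cite{DLT2}, because it makes
\eqref{eq:direct} well posed. For constants no sign condition is needed (see
Subsection~\ref{sub:sign}), so the constant-impedance case of
\cite[Theorem~1.1]{DLT} is obtained in full. For variable impedances with
angles approaching $\pi$ we obtain only the weaker rate (ii). We do not
treat the recovery of $\eta$ itself.

The next theorem shows that \eqref{eq:line} cannot be omitted under either
sign convention.

\begin{thm}\label{thm:counter}
Let $k>0$ and choose coordinates in which $p=(1,0)$. For every sufficiently
small $a>0$, the rhombi
\[
K_b=\{x:\ |x_1|/b+|x_2|/a<1\},\qquad a\le b\le2a,
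\]
carry impedances $\eta_b$ for which the far-field pattern does not depend on
$b$. Each $\eta_b$ is the restriction of a function in $C^\infty(\RR^2)$,
and $\Re\eta_b>0$ and $\Im\eta_b>0$ on $\partial K_b$.
\end{thm}

\subsection{Discussion of earlier work and of the method}

Prolonging an edge to infinity, where the incident wave dominates, is a
familiar device in uniqueness proofs; see Cheng and Yamamoto \cite{CY}. Hu
and Vashisth \cite{HV} proved uniqueness with one wave for polygons with
$\eta=\ii\lambda$, where $\lambda$ is a positive constant or an entire
function that is nonnegative on the boundary. They use an impedance
reflection principle going back to Diaz and Ludford \cite{DL}. Stability for
sound-soft and sound-hard polyhedra is due to Rondi \cite{Ro} and to Liu,
Petrini, Rondi and Xiao \cite{LPRX}.

The closest works are \cite{DLT} and \cite{DLT2}. The latter quotes the
former for constant impedances only. It states stability estimates for
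non-convex polytopes in several regimes, including positive constant
impedances in the plane and nowhere analytic impedances. It also lists
uniqueness for general bounded $\eta$ with $\Im\eta\ge0$ as open.
Theorem~\ref{thm:counter} answers this in the negative. Its starting point,
reading an impedance off a given field, is known from the non-uniqueness
examples for the Laplace equation in \cite{CaKr}.

Both \cite{DLT} and \cite{DLT2} test a local expansion of $u'$ against
complex geometric optics solutions and then need a lower bound for a leading
coefficient. We keep their opening steps, which also appear in \cite{BL}:
choose a place where $K$ protrudes from $K'$, and carry the far-field error
there. We replace the rest by the following observation. By the usual
energy-flux computation, the function
$\Im(\zeta\bar u\,\partial_\nu u)+\lambda|u|^2$ vanishes on an edge of $K$.
Its analogue for $u'$ is therefore small on that edge near a protruding
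corner. This analogue is analytic past the corner, so it is also small far
out on the prolongation of the edge. There, however, it has a lower bound
independent of $\hh$.

The proof uses no geometric optics solutions, vanishing orders, Mosco
convergence or three-sphere inequalities. One lemma on holomorphic functions
of one variable propagates smallness both towards the edge and away from it.
As in \cite{DLT}, the uniform bounds come from compactness and are not
explicit.

Section~\ref{sec:bounds} contains these bounds. Section~\ref{sec:prop}
carries the error to the edge, and Section~\ref{sec:edge} applies the
boundary condition there. The two theorems are proved in
Sections~\ref{sec:proof} and~\ref{sec:counter}.

\section{Uniform upper and lower bounds}\label{sec:bounds}

Let $(K,\eta)$ be admissible. For an edge $\Gamma$, with its constant normal
$\nu$ and numbers $\zeta,\lambda$ as in \eqref{eq:line}, put
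\[
F_\Gamma[v]=\Im(\zeta\bar v\,\partial_\nu v)+\lambda|v|^2 .
\]
This function is real-analytic wherever $v$ solves the Helmholtz equation,
and
\begin{equation}\label{eq:onedge}
F_\Gamma[v]=\Im\big(\zeta\bar v\,(\partial_\nu v+\eta v)\big)
\quad\text{a.e. on }\Gamma .
\end{equation}
Let $z$ be an endpoint of $\Gamma$, and write
$\Gamma=\{z-t\tau:0<t<\ell\}$ with $|\tau|=1$. We call
$\{z+t\tau:t>0\}$ a \emph{ray} of $\Gamma$, and we use the coordinates
\[
(t,s)\longleftrightarrow z+t\tau+s\nu ,
\]
in which $K\subset\{s<0\}$. The ray is \emph{good} if the angle between
$\tau$ and $p$ is at least $\underline\theta/2$. The two rays issuing from a
vertex form an angle of at least $\underline\theta$, so one of them is good.
So is one of the two rays of any edge.

\subsection{Non-vanishing along a ray}

We use the classical expansion of a radiating solution $V$ in polar
coordinates about any point \cite{Ka}:
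\begin{equation}\label{eq:karp}
V\sim\frac{e^{\ii kr}}{\sqrt r}\sum_{j\ge0}\frac{a_j(\theta)}{r^j},
\qquad 2\ii kj\,a_j=a_{j-1}''+(j-\tfrac12)^2a_{j-1}.
\end{equation}
The recursion results from substitution in the equation. The far-field
pattern $a_0$ is real-analytic, and by Rellich's lemma it vanishes
identically only if $V$ does \cite{CK}.

\begin{lem}\label{lem:odd}
Let $v$ be a radiating solution in $\{|x-z|>2R\}$. Then either $v$ is odd in
$s$, or there are an integer $m\ge0$ and a number $A\ne0$ such that
\[
v(t,0)=e^{\ii kt}t^{-m-1/2}(A+o(1))\quad\text{as }t\to+\infty .
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:karp}, centred at $z$, to the even part $V$ of $v$, with
$\theta=0$ on the ray. If $V\not\equiv0$, the even function $a_0$ vanishes
at $0$ to a finite order $2m\ge0$. By the recursion, $a_j$ vanishes there to
order exactly $2(m-j)$ for $j\le m$. Take $A=a_m(0)$.
\end{proof}

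\begin{lem}\label{lem:ray}
On a good ray, $F_\Gamma[u](t,0)$ cannot vanish for all large $t$.
\end{lem}

\begin{proof}
Suppose that it does. Let $S_\Gamma$ be the segment in which $\overline K$
meets the line of $\Gamma$.

\emph{Step 1: $u$ extends to a solution in $\RR^2\setminus S_\Gamma$.}
The function
\[
v=\partial_\nu u-\ii k(\nu\cdot p)u=u^i\,\partial_s(u/u^i)
\]
is radiating, because the incident wave drops out. We have
\[
F_\Gamma[u]=\Im(\zeta\bar uv)+\big(\lambda+k(\nu\cdot p)\Re\zeta\big)|u|^2 .
\]
Since $v\to0$ and $|u|\to1$ at infinity, the coefficient of $|u|^2$ is zero.
If $v$ were not odd in $s$ for $|x-z|>2R$, Lemma~\ref{lem:odd} would give
\[
0=t^{m+1/2}F_\Gamma[u](t,0)
=\Im\big(A'e^{\ii k(1-p\cdot\tau)t}\big)+o(1),\qquad A'\ne0,
\]
which is impossible because $\tau\ne p$. So $v$ is odd there. The function
\begin{equation}\label{eq:extend}
u^i(t,s)\left(\frac{u(t,-3R)}{u^i(t,-3R)}
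-\int_{-3R}^{s}\frac{v(t,-\sigma)}{u^i(t,\sigma)}\dd\sigma\right)
\end{equation}
is real-analytic in the whole half-plane $\{s<0\}$, and by oddness it equals
$u$ for $s<-2R$. Hence it equals $u$ on the connected set
$\{s<0\}\setminus\overline K$, and it provides the extension.

\emph{Step 2: $u$ extends to $\RR^2$.}
Take a corner $z'\notin S_\Gamma$ and an edge $\Gamma'$ with a good ray
issuing from $z'$. This ray misses $\overline K$, so $F_{\Gamma'}[u]$ is
analytic along it and across $z'$. It vanishes on $\Gamma'$ near $z'$ by
\eqref{eq:onedge}, and hence on the ray. By Step~1, $u$ also extends to
$\RR^2\setminus S_{\Gamma'}$. Two segments do not disconnect the plane, so
the two extensions agree. Thus $u$ extends to the complement of
$P=S_\Gamma\cap S_{\Gamma'}$, a set with at most one point.

Now take an edge $\Gamma''$ whose line misses $P$. Then $F_{\Gamma''}[u]$
vanishes on that whole line, and Step~1 extends $u$ across $P$.

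An entire radiating solution is zero \cite{CK}. Hence $u=u^i$, and
\begin{equation}\label{eq:invisible}
\eta=-\ii k\,\nu\cdot p\quad\text{on }\partial K .
\end{equation}
Since $\nu\cdot p$ takes both signs, this contradicts $\Im\eta\ge0$.
\end{proof}

\subsection{Uniformity in the admissible class}

Put $\Omega=B_{10R}$.

\begin{prop}\label{prop:bounds}
There are $C,c_0>0$ such that, for every admissible pair and every good ray,
\begin{equation}\label{eq:bounds}
\|u\|_{H^1(\Omega\setminus\overline K)}\le C,\qquad
\max_{5R\le t\le6R}|F_\Gamma[u](t,0)|\ge c_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal T$ be the Dirichlet-to-Neumann map for radiating solutions
outside $\Omega$. Problem \eqref{eq:direct} says that, for all
$\varphi\in H^1(\Omega\setminus\overline K)$,
\begin{equation}\label{eq:weak}
\int_{\Omega\setminus K}(\nabla u\cdot\nabla\varphi-k^2u\varphi)
-\int_{\partial K}\eta u\varphi-\int_{\partial\Omega}(\mathcal Tu)\varphi
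=\int_{\partial\Omega}(\partial_ru^i-\mathcal Tu^i)\varphi .
\end{equation}
The left side defines an operator from $H^1(\Omega\setminus\overline K)$ to
its dual. It is coercive up to a compact term, and it is injective by
Rellich's lemma when $\Im\eta\ge0$. It is therefore invertible; see
\cite{CC}.

Suppose that one of the bounds fails along a sequence $(K_n,\eta_n)$. A
polygon in $\mathcal B$ has at most $2\pi R/\underline\ell$ vertices. Along
a subsequence, the vertices of $K_n$ therefore converge to those of some
$K\in\mathcal B$. We may assume that the numbers $\zeta,\lambda$ of all the
edges converge, and that the chosen rays converge to a good ray.

Triangulate the square $[-6R/5,6R/5]^2$ so that the edges of $K$ are edges
of the triangulation. Let $\Psi_n$ be affine on each triangle, send the
vertices of $K$ to those of $K_n$, and fix the other nodes and the exterior
of the square. Then $D\Psi_n\to\mathrm{Id}$ uniformly. For large $n$, the
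map $\Psi_n$ is thus bi-Lipschitz and takes $K$ onto $K_n$. Along a further
subsequence, $\eta_n\circ\Psi_n\to\eta$ weakly-$*$ in
$L^\infty(\partial K)$. The pair $(K,\eta)$ is admissible, with the limiting
$\zeta,\lambda$.

Pull back \eqref{eq:weak} for $(K_n,\eta_n)$ by $\Psi_n$. The resulting
operators converge in norm to that of $(K,\eta)$. Indeed, the coefficients
of the volume term converge uniformly. The coefficient of the boundary term
converges weakly-$*$, and this suffices: the trace map into
$L^2(\partial K)$ is compact, so the products $u\varphi$ with
$\|u\|_{H^1},\|\varphi\|_{H^1}\le1$ form a precompact subset of
$L^1(\partial K)$.

The limit operator is invertible, so $u_n\circ\Psi_n\to u$ in
$H^1(\Omega\setminus\overline K)$. Thus the first bound does not fail. By
interior estimates, $u_n\to u$ in $C^1$ on $\{4R\le|x|\le7R\}$. If the
second bound failed, $F_\Gamma[u](t,0)$ would vanish on $[5R,6R]$, and by
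analyticity for all $t\ge5R$. This contradicts Lemma~\ref{lem:ray}.
\end{proof}

\section{Propagation of the error: from the far field to an edge}
\label{sec:prop}

Let two admissible pairs satisfy \eqref{eq:error} with $\varepsilon_0$
small. Put $w=u-u'$ and $L=\ln(1/\varepsilon)$. We write $H_n$ for the
Hankel function of the first kind.

\subsection{From the far field to the near field}

The first estimate is standard (cf.\ \cite{Is}).

\begin{lem}\label{lem:near}
We have $|w(x)|\le Ce^{-c\sqrt L}$ for $3R\le|x|\le8R$.
\end{lem}

\begin{proof}
Expand $w=\sum_{n\in\mathbb Z}b_nH_{|n|}(kr)e^{\ii n\theta}$ for $r>R$. The
Fourier coefficients of its far-field pattern have modulus
$\sqrt{2/(\pi k)}\,|b_n|$, so $|b_n|\le C\varepsilon$. Also
$|b_nH_{|n|}(2kR)|\le C$ by \eqref{eq:bounds}. The $H_n$ have no positive
zeros, and their large-order asymptotics \cite{CK} show that $|H_n(kr)|$ is
comparable to $(n-1)!\,(2/(kr))^n$, uniformly for $n\ge1$ and
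$2R\le r\le8R$. Splitting the series at $|n|=N\ge2$ gives
\[
|w|\le\varepsilon(CN)^N+C(2/3)^N\qquad(3R\le r\le8R).
\]
Take $N=\lceil\sqrt L\rceil$.
\end{proof}

\subsection{Continuation along a line}

\begin{lem}\label{lem:hol}
Let $\Delta v+k^2v=0$ in $B_\rho(x)$, with $\rho\le1$ and
$\|v\|_{L^2(B_\rho(x))}\le1$, and let $|\omega|=1$. Then $v$, $\bar v$ and
their gradients, evaluated at $x+t\omega$, extend holomorphically to
$\{t\in\CC:|t|<c\rho\}$ with modulus at most $C\rho^{-2}$.
\end{lem}

\begin{proof}
The function $v(x)e^{kx_3}$ is harmonic in three variables. The derivative
estimates for harmonic functions \cite[\S2.2, Theorem~7]{Ev} give
$|\partial^\alpha v(x)|\le C^{j+1}j!\,\rho^{-j-1}$ for $|\alpha|=j$. Sum the
Taylor series.
\end{proof}

\begin{lem}\label{lem:line}
There is an absolute constant $\beta\in(0,1)$ with the following property.
Let $I$ be a compact interval, let $d:I\to(0,\infty)$ be $1$-Lipschitz, and
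put $\Lambda=\int_I\mathrm dt/d(t)$. Let $f$ be holomorphic, with
$|f|\le m$, on the union of the complex disks with centres $t\in I$ and
radii $d(t)$. Put $J_t=[t-d(t)/8,\,t+d(t)/8]$. If $|f|\le m\delta$ on $J_a$
for some $a\in I$ and $\delta\le1$, then
\[
|f|\le m\,\delta^{\beta^{1+5\Lambda}}\quad\text{on }I .
\]
\end{lem}

\begin{proof}
Apply the two-constants theorem \cite[\S4.3]{Ra} in the unit disk slit along
$[-1/8,1/8]$. It gives $\beta\in(0,1)$ such that a holomorphic function
bounded by $1$ on the disk and by $\delta$ on the slit is bounded by
$\delta^\beta$ on the disk of radius $1/2$.

If $|t'-t|\le d(t)/4$, then $d(t')\le5d(t)/4$, so $J_{t'}$ lies within
$d(t)/2$ of $t$. Hence a bound $m\delta$ on $J_t$ gives the bound
$m\delta^\beta$ on $J_{t'}$. Each step of full length $d(t)/4$ contributes
at least $1/5$ to $\Lambda$. So every point of $I$ is reached from $a$ in at
most $1+5\Lambda$ steps.
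\end{proof}

\subsection{From the near field to an edge}

Assume $\hh>0$. The Hausdorff distance between convex sets is the uniform
distance between their support functions on $\mathbb S^1$. After
interchanging the two pairs if necessary, we can therefore find a unit
vector $e$ and a corner $z$ of $K$ with
\begin{equation}\label{eq:sep}
K\subset\{(x-z)\cdot e\le0\},\qquad K'\subset\{(x-z)\cdot e\le-\hh\}.
\end{equation}
Fix an edge $\Gamma$ with a good ray issuing from $z$, and use its
coordinates $(t,s)$. By \eqref{eq:sep}, $\tau\cdot e\ge0$, and the angle
between $e$ and $\nu$ is at most $\pi-\underline\theta$. Put
\[
h=\frac{\min\{1,\underline\ell\}}{8R}\,\hh,\qquad Q=(-2h,0)\times(0,h).
\]
Then $8h\le\hh\le2R$ and $4h\le\min\{1,\underline\ell\}$. The base of $Q$
lies on $\Gamma$. On $\overline Q$ we have $(x-z)\cdot e\ge-3h$, so
$\dist(Q,K')\ge5h$.

\begin{prop}\label{prop:edge}
There is $\mu>0$, depending only on the a-priori parameters, with the
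following property. If $\delta=L^{-\mu}$ and $h>\delta^2$, then
\[
\int_{-2h}^0|w(t,s)|\dd t\le C\delta\qquad(0\le s<h).
\]
\end{prop}

\begin{proof}
The unit vector $\omega=(e+\nu)/|e+\nu|$ satisfies
$\omega\cdot e=\omega\cdot\nu\ge\sin(\underline\theta/2)$. For
$x=(t,s)\in Q$ and $r\ge0$ it follows that
\[
\dist(x+r\omega,\,K\cup K')\ge s+r\sin(\underline\theta/2).
\]
By \eqref{eq:bounds} and Lemma~\ref{lem:hol}, Lemma~\ref{lem:line} applies
to $r\mapsto w(x+r\omega)$ with $I=[0,5R]$, $d(r)=c(s+r)\le1$ and
$m=Cs^{-2}$. Lemma~\ref{lem:near} supplies the smallness on $J_{5R}$. Since
$s\le1/4$, we have $\Lambda\le C\ln(1/s)$, and so
$\beta^{1+5\Lambda}\ge s^\gamma$ for an a-priori constant $\gamma>0$. Thus
\[
|w(t,s)|\le Cs^{-2}\exp(-cs^\gamma\sqrt L).
\]
Take $\mu=1/(8\gamma)$. For $s\ge\delta^2$ the right side is at most
$C\delta^{-4}\exp(-cL^{1/4})\le C\delta$. For $0\le s<\delta^2$, the
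Cauchy--Schwarz inequality and \eqref{eq:bounds} give
\[
\int_{-2h}^0|w(t,s)-w(t,\delta^2)|\dd t
\le\int_{(-2h,0)\times(0,\delta^2)}|\nabla w|\le C\delta .\qedhere
\]
\end{proof}

\section{An integral identity on the edge}\label{sec:edge}

We now apply the expression belonging to the edge $\Gamma$ of $K$ to the
field of $K'$:
\[
f(t)=F_\Gamma[u'](t,0),\qquad t\ge-2h .
\]
This half-line misses $\overline{K'}$ by \eqref{eq:sep}, so $f$ is
real-analytic.

\begin{prop}\label{prop:flux}
If $h>\delta^2$, then $|f|\le Ch^{-5}\delta^{1/3}$ on $J=[-3h/2,-h/2]$.
\end{prop}

\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi=1$ on
$[-1/2,1/2]$. On $Q$ put
\[
\psi(t,s)=\chi(1+t/h)\,\chi(s/h)\,f(t)\,\zeta\,\overline{u'(t,0)} .
\]
Lemma~\ref{lem:hol} with $\rho=h$ and Cauchy's estimates give
$|f|+h|\partial_tf|\le Ch^{-4}$ on $[-2h,0]$ and
$\|\psi\|_{C^2(Q)}\le Ch^{-8}$.

The function $\psi$ vanishes near the top and the lateral sides of $Q$, and
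$\partial_s\psi=0$ on the base. Subtract Green's formula for $u'$ from
\eqref{eq:weak} for $u$, both tested with $\psi$, and integrate by parts
once more. This gives
\[
\int_\Gamma(\partial_\nu u'+\eta u')\psi
=-\int_Qw\,(\Delta+k^2)\psi-\int_\Gamma\eta w\psi .
\]
By \eqref{eq:onedge}, the imaginary part of the left side is
$\int\chi(1+t/h)f(t)^2\dd t$. Proposition~\ref{prop:edge} bounds the right
side, and we obtain $\int_Jf^2\le Ch^{-8}\delta$. Finally,
\[
\max_J|f|^3\le\int_J\big(h^{-1}|f|+3|\partial_tf|\big)f^2\dd t
\le Ch^{-13}\delta .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $h\le\delta^2=L^{-2\mu}$, both conclusions hold. So let $h>\delta^2$, and
put $I=[-h,6R]$. By Lemma~\ref{lem:near} and interior estimates,
$|f(t)-F_\Gamma[u](t,0)|\le Ce^{-c\sqrt L}$ on $[5R,6R]$. For small
$\varepsilon_0$, \eqref{eq:bounds} therefore gives $\max_I|f|\ge c_0/2$.

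Suppose that $\rho:I\to[ch,1]$ is $1$-Lipschitz, that $\rho(t)\le2h+t$, and
that for each $t\in I$
\begin{equation}\label{eq:radius}
\begin{gathered}
\text{$u'$ extends from a neighbourhood of $x=(t,0)$}\\
\text{to a solution in $B_{\rho(t)}(x)$ with $L^2$ norm at most $C$.}
\end{gathered}
\end{equation}
By Lemma~\ref{lem:hol}, $f$ then extends holomorphically to the disks of
radii $d(t)=c\rho(t)\le\rho(t)$, with modulus at most $Ch^{-4}$. These
extensions agree with one another, since they equal $f$ on the real axis.
Apply Lemma~\ref{lem:line} with $a=-h$ and $m=Ch^{-5}$, using
Proposition~\ref{prop:flux}. We get
$c_0/2\le Ch^{-5}\delta^{\beta^{1+5\Lambda}/3}$. Since
$\ln(1/\delta)=\mu\ln\ln(1/\varepsilon)$, taking logarithms yields
\begin{equation}\label{eq:final}
\ln\ln\frac1\varepsilon\le\frac Ch\,
\exp\Big(C\int_I\frac{\mathrm dt}{\rho(t)}\Big).
\end{equation}
It remains to choose $\rho$. By \eqref{eq:sep}, $\dist((t,0),K')\ge\hh/2$
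for $t\in I$. Hence $\rho=h$ is always allowed, and it gives (ii). For (i)
it suffices to find $\rho$ with $\int_I\mathrm dt/\rho\le C\ln(1/h)$, because
\eqref{eq:final} then reads $\ln\ln(1/\varepsilon)\le Ch^{-C}$.

\smallskip
\noindent\textbf{Case 1: $\overline\theta<\pi$.}
Let $\theta$ be the angle of $K$ at $z$, so that $\sin\theta\ge c$. For
$t>0$, the line of the other edge at $z$ separates $(t,0)$ from $K$ and has
distance $t\sin\theta$ from $(t,0)$. As $K'$ lies within $\hh$ of $K$,
\[
\dist((t,0),K')\ge\max\{\hh/2,\ t\sin\theta-\hh\}\ge c(2h+t)
\qquad(t\in I).
\]
Take $\rho(t)=c(2h+t)$.

\smallskip
\noindent\textbf{Case 2: $\eta'$ is constant.}
Let $D(x)$ be the distance from $x$ to the vertices of $K'$. Since
$\mathcal B$ is compact, $K'$ contains a disk of radius $c$. The triangle
spanned by its centre and any edge has base angles bounded below. Hence
there is an a-priori constant $c_1\in(0,1)$ such that
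$B_{c_1D(y)}(y)\setminus\overline{K'}$ is a half-disk for every $y$ in an
open edge of $K'$.

Take coordinates $\xi$ centred at $y$ in which this half-disk lies in
$\{\xi_2>0\}$. The reflection formula of \cite{DL},
\[
u'(\xi_1,-\xi_2):=u'(\xi_1,\xi_2)
+2\eta'\int_0^{\xi_2}e^{\eta'(\xi_2-\sigma)}u'(\xi_1,\sigma)\dd\sigma ,
\]
extends $u'$ to a solution in the full disk, with $L^2$ norm at most $C$.
Indeed, $u'$ is smooth up to the open edge, the Cauchy data match on
$\xi_2=0$, and $\Delta+k^2$ applied to the integral gives
$e^{\eta'\xi_2}(\partial_2u'+\eta'u')(\xi_1,0)=0$.

Let $x=(t,0)$. Either $B_{c_1D(x)/4}(x)$ misses $K'$, or it contains a point
$y\in\partial K'$. In the second case $D(y)\ge D(x)/2$, and the disk lies in
$B_{c_1D(y)}(y)$. In both cases $u'$ extends to it. Let $t_1,\dots,t_N$ be
the $t$-coordinates of the vertices of $K'$, and let $t_0=-h$. Since
$D(x)\ge h$ and $D(x)\ge\min_j|t-t_j|$, condition \eqref{eq:radius} holds
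with
\[
\rho(t)=c\Big(h+\min_{0\le j\le N}|t-t_j|\Big).
\]
As $N\le2\pi R/\underline\ell$, we have $\int_I\mathrm dt/\rho\le C\ln(1/h)$.
\end{proof}

\subsection{Constant impedances without a sign condition}\label{sub:sign}

Let $\eta,\eta'$ be any complex constants of modulus at most $M$. Problem
\eqref{eq:direct} may then be ill posed, but \eqref{eq:loglog} still holds
for any two solutions $u,u'$ that satisfy \eqref{eq:error}.

To see this, multiply both fields by
$\alpha=1/\max\{1,\|u\|,\|u'\|\}$, with the norms in \eqref{eq:bounds}. This
gives the upper bound in \eqref{eq:bounds} and preserves \eqref{eq:error}.
Both $\zeta=1$ and $\zeta=\ii$ are allowed in \eqref{eq:line}. So the proof
above applies once we know that, for small $\varepsilon_0$,
\[
\max_{5R\le t\le6R}|(\bar uv)(t,0)|\ge c,\qquad v=\partial_\nu u+\eta u .
\]

Suppose that this fails along a sequence with $\varepsilon_n\to0$, and pass
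to the limit as in Proposition~\ref{prop:bounds}. The limit operators are
Fredholm, so the bounded pulled-back fields have subsequences converging in
$H^1$. The limits have incident wave $\alpha u^i$, agree outside $B_R$, and
satisfy $\max\{\alpha,\|u\|,\|u'\|\}=1$. Hence $u\not\equiv0$. Moreover,
$\bar uv=0$ far out on a good ray.

If $\alpha>0$, the proof of Lemma~\ref{lem:ray} leads to
\eqref{eq:invisible}, which no constant satisfies. If $\alpha=0$, then $u$
and $v$ are radiating, and by analyticity one of them vanishes far out on
the ray. By Lemma~\ref{lem:odd} that one is odd in $s$. Then $u$ extends to
$\RR^2\setminus S_\Gamma$, either by odd reflection or by \eqref{eq:extend}
with $e^{-\eta s}$ in place of $u^i$. This replaces Step~1 of
Lemma~\ref{lem:ray}. Step~2, applied to $\bar u(\partial_\nu u+\eta u)$ on
each edge, then gives $u\equiv0$, a contradiction.

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

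\begin{proof}[Proof of Theorem~\ref{thm:counter}]
With $r=|x|$, put
\[
U(x)=e^{\ii kx_1}-\frac12H_0(kr)
-\frac{\ii ka}{H_1(ka)}\,H_1(kr)\frac{x_1}{r},
\qquad \eta_b=-\frac{\partial_\nu U}{U}\quad\text{on }\partial K_b .
\]
The function $U-u^i$ is a radiating solution in $\RR^2\setminus\{0\}$ and
does not depend on $b$. Provided that $U\ne0$ on $\partial K_b$, the field
$U$ solves \eqref{eq:direct} for every pair $(K_b,\eta_b)$. It remains to
check this proviso and the stated properties of $\eta_b$.

\emph{Signs.}
On $\partial K_b$ we have $a/2\le x\cdot\nu\le r\le2a$. Let
$T=\ln(2/(kr))-\gamma_E$, where $\gamma_E$ is Euler's constant. As $a\to0$,
the small-argument expansions of the Hankel functions give, uniformly in $b$
and $x\in\partial K_b$,
\[
H_0(kr)=1-\frac{2\ii}{\pi}T+O(a),\qquad
\nabla\big(H_0(kr)\big)=\frac{2\ii}{\pi}\frac{x}{r^2}+O(1).
\]
The last term of $U$ is $O(a)$ and its gradient is $O(1)$. Therefore
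\[
U=\frac{\ii}{\pi}\Big(T-\frac{\ii\pi}2\Big)(1+O(a)),\qquad
\partial_\nu U=-\frac{\ii}{\pi}\,\frac{x\cdot\nu}{r^2}\,(1+O(a)).
\]
In particular $U\ne0$, and
\[
\eta_b=\frac{x\cdot\nu}{r^2}\cdot\frac{1+O(a)}{T-\ii\pi/2},\qquad
\arg\eta_b=\arctan\frac{\pi}{2T}+O(a).
\]
Since $T=\ln(1/a)+O(1)$, this argument lies in $(0,\pi/2)$ for small $a$.

\emph{Smoothness.}
The function $\eta_b$ is smooth on each closed edge. At the vertices
$(\pm b,0)$ the two normals differ only in their second component, and
$\partial_2U=0$ there because $U$ is even in $x_2$. At the vertices
$(0,\pm a)$ they differ only in their first component, and
\[
\partial_1U(0,\pm a)=\ii k-\frac{\ii ka}{H_1(ka)}\cdot\frac{H_1(ka)}{a}=0 .
\]
So $\eta_b$ is continuous at all four vertices. Near a vertex, take affine
coordinates $\xi$ whose axes contain the two edges. Then
$\eta_b(\xi_1,0)+\eta_b(0,\xi_2)-\eta_b(0,0)$, with each edge function
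continued smoothly past the vertex, is a smooth local extension. A partition
of unity gives an extension in $C^\infty(\RR^2)$.
\end{proof}

\subsection{The implication for the estimate in \cite{DLT}}

Fix a small $a$. The rhombi $K_a$ and $K_{2a}$ have all their angles in
$[\pi/4,3\pi/4]$. With $\eta_a$ and $\eta_{2a}$ they satisfy
\cite[Definitions~1.1 and~1.2]{DLT} for suitable a-priori parameters. Here,
as in \cite[Section~4]{DLT}, a $C^1$ impedance on a polygon is the
restriction of a $C^1$ function on $B_R$. The two pairs satisfy
\eqref{eq:error} for arbitrarily small $\varepsilon$, while $\hh=a$. So
\eqref{eq:loglog} fails, as does any other modulus of continuity.

One step of \cite{DLT} that fails is the lower bound in its
Proposition~4.3. Let $W$ be the infinite sector spanned by $K$ at the
corner, placed at the origin. Let $u_0$ be the exponential solution used
there, with large parameter $\sigma$, so that $|u_0|\le e^{-c\sigma|x|}$ in
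$W$. When $u'$ does not vanish at the corner, that proposition asserts that
$|\int_{\partial W}\partial_\nu u_0|$ stays bounded below as
$\sigma\to\infty$. The divergence theorem gives instead
\[
\int_{\partial W}\partial_\nu u_0=-k^2\int_Wu_0=O(\sigma^{-2}).
\]

\begin{thebibliography}{99}

\bibitem{BL} E.~Bl{\aa}sten and H.~Liu,
\emph{On corners scattering stably and stable shape determination by a
single far-field pattern}, arXiv:1611.03647.

\bibitem{CC} F.~Cakoni and D.~Colton,
\emph{A Qualitative Approach to Inverse Scattering Theory}, Springer, 2014.

\bibitem{CaKr} F.~Cakoni and R.~Kress,
\emph{Integral equations for inverse problems in corrosion detection from
partial Cauchy data}, Inverse Probl. Imaging \textbf{1} (2007), 229--245.

\bibitem{CY} J.~Cheng and M.~Yamamoto,
\emph{Uniqueness in an inverse scattering problem within non-trapping
polygonal obstacles with at most two incoming waves}, Inverse Problems
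\textbf{19} (2003), 1361--1384.

\bibitem{CK} D.~Colton and R.~Kress,
\emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed.,
Springer, 2019.

\bibitem{DLT} H.~Diao, H.~Liu and L.~Tao,
\emph{Stable determination of an impedance obstacle by a single far-field
measurement}, arXiv:2302.01083. (Statements and numbering refer to the arXiv
version that allows variable impedances.)

\bibitem{DLT2} H.~Diao, H.~Liu and L.~Tao,
\emph{Stably determining a generalised impedance obstacle from a single
far-field pattern}, arXiv:2604.12835.

\bibitem{DL} J.~B.~Diaz and G.~S.~S.~Ludford,
\emph{Reflection principles for linear elliptic second order partial
differential equations with constant coefficients}, Ann. Mat. Pura Appl.
\textbf{39} (1955), 87--95.

\bibitem{Ev} L.~C.~Evans,
\emph{Partial Differential Equations}, 2nd ed., American Mathematical
Society, 2010.

\bibitem{HV} G.~Hu and M.~Vashisth,
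\emph{Uniqueness to inverse acoustic scattering from coated polygonal
obstacles with a single incoming wave}, arXiv:2005.04676.

\bibitem{Is} V.~Isakov,
\emph{Stability estimates for obstacles in inverse scattering}, J. Comput.
Appl. Math. \textbf{42} (1992), 79--88.

\bibitem{Ka} S.~N.~Karp,
\emph{A convergent `farfield' expansion for two-dimensional radiation
functions}, Comm. Pure Appl. Math. \textbf{14} (1961), 427--434.

\bibitem{LPRX} H.~Liu, M.~Petrini, L.~Rondi and J.~Xiao,
\emph{Stable determination of sound-hard polyhedral scatterers by a minimal
number of scattering measurements}, J. Differential Equations \textbf{262}
(2017), 1631--1670.

\bibitem{Ra} T.~Ransford,
\emph{Potential Theory in the Complex Plane}, Cambridge University Press,
1995.

\bibitem{Ro} L.~Rondi,
\emph{Stable determination of sound-soft polyhedral scatterers by a single
measurement}, Indiana Univ. Math. J. \textbf{57} (2008), 1377--1408.

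\end{thebibliography}

\end{document}
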